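# Singular solitons and regular freak waves for TD equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the regularity of the solutions of the TD equation on a background of modulus $\rho$. For the $N$-solitonic solutions of Zhu and Wang in which no three poles share a velocity, we give an explicit criterion, exact up to equality cases, for the singular set to be bounded. The eigenvalues must form conjugate pairs with $|\mathrm{Im}\,\lambda|\le\rho/2$, and the boundary condition $v\to\pm i\rho$ always leads to a singularity in finite time. For equal boundary values we construct globally regular freak waves of arbitrarily large height. Finally, a monotonicity formula shows that every rational rogue wave and every multiple Kuznetsov-Ma breather of the nonlinear Schrödinger equation has a zero, so none of them gives a regular solution of the TD equation.

## 1 Introduction

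Integrable equations on a nonzero background are the standard models of freak waves. For the focusing nonlinear Schrödinger (NLS) equation, the basic examples are the Kuznetsov-Ma and Akhmediev breathers and the rational rogue waves [1–4]. All of them are smooth, and all can be reached by the inverse scattering transform [5, 6]. When the nonlinearity is singular, the same method still gives formulae, but it does not tell where they define solutions.

In this paper we consider this problem for the TD (Tu-Meng) equation [7]

$$
iu_t+\Big(\frac{v_{xx}}{4v}+u^2-\frac{v^2}{2}\Big)_x=0,\qquad iv_t+u_xv+2uv_x=0, \tag{1.1}
$$

whose spectral problem is $\psi_x=(i\lambda\sigma_3+u\sigma_3+v\sigma_1)\psi$. A solution is *regular* at a point if $u,v$ are smooth near it and $v\neq0$. Other points are *singular*. Zhu and Wang [8] developed the inverse scattering transform under the condition

$$
u\to0,\qquad v\to\pm i\rho,\qquad x\to\pm\infty. \tag{1.2}
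$$

They obtained an $N$-solitonic formula and, from $N=1$, solutions of Kuznetsov-Ma, rational and Akhmediev type. None of these three is regular. The singular points of $v^2$ that are called removable in [8] are poles; for instance, the rational solution has $v^2+\rho^2=(x+i\rho t)^{-2}$. It is therefore natural to ask whether the formula contains a regular solution of (1.2), and whether (1.1) has regular freak waves at all. We prove the following.

- For every $N$, provided no three poles share a velocity, an $N$-solitonic solution satisfying (1.2) becomes singular in both time directions. We also give a criterion for the singular set to be bounded (Theorem 1).
- With $v\to i\rho$ at both ends, the formula contains globally regular solutions. They can start with $|v|$ arbitrarily close to $\rho$, reach any prescribed height, and return (Theorems 2 and 3).
- No rational rogue wave and no multiple Kuznetsov-Ma breather of the NLS equation gives a regular solution, whatever its order and parameters (Theorem 4).

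A non-isospectral TD hierarchy was treated by inverse scattering in [9]. Determinant solutions of the AKNS system on a nonzero background are given in [4, 10], and Santini [11] separated regular from singular Akhmediev breathers in its PT-symmetric reduction. For (1.1), zeros of the potentials must be excluded as well as poles. Kedziora, Ankiewicz and Akhmediev [12] described the zeros of the second-order rogue wave and extrapolated to higher orders. Alejo and Corcho [13] used virial identities to exclude NLS breathers in several regimes. Our identity uses the phase, so it applies to the cubic equation, where breathers do exist. Theorem 2 is a short consequence of the Darboux factorization behind the known peak-height formula [14]. To our knowledge, Theorems 1, 3 and 4 are new.

The paper is arranged as follows. In section 2 we express the reflectionless potentials by three tau functions. In section 3 we locate their singularities. In section 4 we construct regular breathers and freak waves. In section 5 we derive the monotonicity formula and apply it to the rational and Kuznetsov-Ma solutions.

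## 2 Reflectionless potentials

The scaling $(u,v)\mapsto\rho\,(u,v)(\rho x,\rho^2t)$ allows us to take $\rho=1$. Let $q,r$ be nonvanishing solutions of the AKNS system

$$
iq_t+\tfrac12q_{xx}+(qr-1)q=0,\qquad -ir_t+\tfrac12r_{xx}+(qr-1)r=0. \tag{2.1}
$$

Write $q=ive^{2\eta}$ and $r=ive^{-2\eta}$, and divide the two equations by $q$ and $r$. Their difference and the $x$-derivative of their sum give (1.1) for

$$
u=\eta_x=\tfrac14\partial_x\ln(q/r),\qquad v^2=-qr. \tag{2.2}
$$

If $r=\bar q$, then (2.1) is the focusing NLS equation and $|v|=|q|$. We call such solutions of (1.1) *of NLS type*.

As in [8], put

$$
\lambda=\tfrac12(k-k^{-1}),\qquad \zeta=\tfrac12(k+k^{-1}),\qquad \theta(k)=\zeta(x+\lambda t).
$$

Take poles $k_1,\dots,k_N\notin\mathbb R\cup\{\pm i\}$ with distinct eigenvalues $\lambda_j=\lambda(k_j)$, and constants $c_j\neq0$. Set $z_j=c_je^{-2i\theta(k_j)}$ and $g_j=(1+k_j^2)z_j$. After the diagonal gauge factor is removed and the symmetry $k\to-1/k$ is used, the algebraic system of [8, section 4] reads

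$$
Y_l+\sum_{j=1}^N\frac{g_jY_j}{1+k_jk_l}=\begin{pmatrix}1/k_l\\1\end{pmatrix},\qquad
q=1-\sum_jg_jY_{j,2},\qquad r=1-\sum_j\frac{g_j}{k_j}Y_{j,1}. \tag{2.3}
$$

The determinant formula for a rank-one perturbation gives $q=\tau_1/\tau_0$ and $r=\tau_{-1}/\tau_0$, where, by Cauchy's determinant,

$$
\tau_n=\det\Big(\delta_{jl}+\frac{(-k_j^2)^ng_j}{1+k_jk_l}\Big)
=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}(-k_j^2)^nz_j\prod_{\substack{j,l\in S\\ j<l}}A_{jl},
\qquad A_{jl}=-\Big(\frac{k_j-k_l}{1+k_jk_l}\Big)^2. \tag{2.4}
$$

We recall why these are solutions. By [4, Lemma 1], the determinants with entries

$$
\delta_{jl}+\frac{b_j}{p_j+\tilde p_l}\Big(-\frac{p_j}{\tilde p_l}\Big)^n
\exp\big[(p_j^{-1}+\tilde p_l^{-1})x_{-1}+(p_j+\tilde p_l)x_1+(p_j^2-\tilde p_l^2)x_2\big]
$$

satisfy the Hirota equations $(D_{x_1}D_{x_{-1}}-2)\tau_n\cdot\tau_n=-2\tau_{n+1}\tau_{n-1}$ and $(D_{x_1}^2-D_{x_2})\tau_{n+1}\cdot\tau_n=0$. Choose $p_j=-ik_j$, $\tilde p_j=-i/k_j$, $x_1=x$ and $x_2=it/2$. Then the determinant is (2.4), and $\partial_{x_{-1}}=-\partial_x$ on it. Hence

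$$
\tau_n\tau_{n,xx}-\tau_{n,x}^2+\tau_n^2=\tau_{n+1}\tau_{n-1},\qquad (D_x^2+2iD_t)\tau_{n+1}\cdot\tau_n=0, \tag{2.5}
$$

which imply (2.1). The $N$-solitonic solution is thus

$$
u=\frac14\partial_x\ln\frac{\tau_1}{\tau_{-1}},\qquad v^2=-\frac{\tau_1\tau_{-1}}{\tau_0^2}=-1-\partial_x^2\ln\tau_0. \tag{2.6}
$$

For fixed $t$, the function $\tau_0$ does not vanish identically. Indeed, take a real linear functional $L$ on $\mathbb C$ with all $L(\zeta_j)\ne0$. The term $S=\{j:L(\zeta_j)>0\}$ of (2.4) is the only one with its exponent in $x$. So a zero of $\tau_0$ is a double pole of $v^2$, and

$$
(x,t)\ \text{is singular}\iff \tau_{-1}\tau_0\tau_1(x,t)=0. \tag{2.7}
$$

Finally, replace $k_j$ by $-1/k_j$, $z_j$ by $1/z_j$, and each other $z_l$ by $A_{jl}z_l$. This divides $\tau_n$ by $(-k_j^2)^nz_j$ and leaves (2.6) unchanged. We use this normalization freely.

## 3 Singularities of the $N$-solitonic solution

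The $j$-th soliton is concentrated along the line $\ell_j=\{\mathrm{Im}\,\theta(k_j)=0\}$. For $|k_j|\ne1$ this line is $x=V_jt$, with velocity

$$
V_j=-\mathrm{Im}(\zeta_j\lambda_j)/\mathrm{Im}\,\zeta_j .
$$

For $|k_j|=1$ it is $t=0$, and the velocity is infinite. Each line consists of two *rays*.

Fix a ray $\Gamma$, and let $C$ be the set of $j$ with $\Gamma\subset\ell_j$. For $l\notin C$, the modulus $|z_l|$ tends exponentially to $0$ or $\infty$ along $\Gamma$. Let $S_\Gamma$ be the set of those $l$ for which it tends to $\infty$. Dividing $\tau_n$ by its term $S=S_\Gamma$, we get

$$
\tilde\tau_n=\tau_n^\Gamma+o(1). \tag{3.1}
$$

Here $\tau_n^\Gamma$ is (2.4) for the poles in $C$ alone, with $\hat z_j=z_j\prod_{l\in S_\Gamma}A_{jl}$ in place of $z_j$. The estimate is uniform at complex points within a fixed distance of $\Gamma$, as they go to infinity.

Suppose that $C=\{j,j'\}$ with $\lambda_{j'}=\bar\lambda_j$ and $\mathrm{Im}\,\lambda_j>0$. We normalize this pair by

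$$
k_j=e^{s+i\omega},\qquad k_{j'}=-1/\bar k_j,\qquad 0<\omega\le\pi/2,
$$

and put

$$
\nu=\mathrm{Im}\,\lambda_j=\cosh s\,\sin\omega,\qquad \kappa=\frac{\sin\omega}{\cosh s}\in(0,1).
$$

Then $A_{jj'}=\kappa^{-2}$, and $\hat z_{j'}$ is a constant multiple of $\overline{\hat z_j}$. So there are real affine coordinates $X,T$ on the plane and real constants $\alpha,\beta$ such that

$$
\hat z_j=\kappa e^{X+i\alpha+\beta+iT},\qquad \hat z_{j'}=\kappa e^{X+i\alpha-\beta-iT}. \tag{3.2}
$$

Explicitly, $2\alpha=\arg(\hat z_j\hat z_{j'})$ and $2\beta=\ln|\hat z_j/\hat z_{j'}|$. With $\alpha_n=\alpha+2n\omega$ and $\beta_n=\beta+2ns$, we obtain

$$
\tau_n^\Gamma=2e^{X+i\alpha_n}F_n,\qquad F_n=\cosh(X+i\alpha_n)+(-1)^n\kappa\cosh(\beta_n+iT). \tag{3.3}
$$

We need one fact about arguments.

**Lemma 1.** *Let $\tau$ be a finite sum of exponentials of affine functions of $(x,t)$, with no zero in a closed half-strip. Then the increments of $\arg\tau$ along the two sides, between any two cross-sections, differ by a bounded amount.*

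*Proof.* It suffices to bound the increment along a cross-section. There $\mathrm{Re}\,\tau$ belongs to a fixed finite-dimensional space of entire functions of one variable. By compactness of the unit sphere and Hurwitz's theorem, a nonzero element of this space has a bounded number of zeros on a fixed segment. Between two zeros the argument changes by at most $\pi$. If $\mathrm{Re}\,\tau\equiv0$, the argument is constant. ∎

**Theorem 1.** *Assume that no three of the lines $\ell_j$ coincide.*

*(i) If the singular set of (2.6) is bounded, then the $\lambda_j$ form conjugate pairs, $|\mathrm{Im}\,\lambda_j|\le\frac12$, and on every ray*

$$
|\cos(\alpha+2n\omega)|\ge\kappa\cosh(\beta+2ns),\qquad n=-1,0,1. \tag{3.4}
$$

*(ii) If the $\lambda_j$ form conjugate pairs and (3.4) is strict on every ray, then the singular set is bounded. For a given pair, the strict inequalities have a solution $(\alpha,\beta)$ exactly when $\nu<\frac12$, and then $\alpha=\beta=0$ is one.*

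*(iii) Let all $|k_j|\ne1$. If the solution is regular and satisfies (1.2) at a time $t_0$, then it has singular points both in $t>t_0$ and in $t<t_0$.*

*Proof.* In Steps 1–4 we fix a ray $\Gamma$ and assume that every half-strip about it is regular sufficiently far out.

*Step 1: the poles on $\Gamma$ form a conjugate pair.* Let $(e_1,e_2)$ be the direction of $\Gamma$. For $j\in C$, the argument of $z_j$ changes along $\Gamma$ at the real rate

$$
\Omega_j=-2\zeta_j(e_1+e_2\lambda_j).
$$

This rate is nonzero, since $\zeta_j\ne0$ and $\lambda_j\notin\mathbb R$. Normalize the poles so that all $|z_j|$, $j\in C$, are small on the same side of a wide half-strip. On that side $\tilde\tau_0$ is close to $1$. On the other side it is dominated by a multiple of $\prod_{j\in C}z_j$. Lemma 1 gives $\sum_{j\in C}\Omega_j=0$.

Hence $C$ has two elements, with $\Omega_j^2=\Omega_{j'}^2$. Both eigenvalues are non-real roots of the real polynomial

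$$
4(\lambda^2+1)(e_1+e_2\lambda)^2-\Omega_j^2 .
$$

If $e_2=0$, this polynomial is quadratic. Otherwise it is a quartic that is negative at $-e_1/e_2$, and so has two real roots. In both cases $\lambda_{j'}=\bar\lambda_j$, and (3.3) applies.

*Step 2: the inequalities (3.4).* Suppose that $|\cos\alpha_n|<\kappa\cosh\beta_n$.

If $\beta_n\ne0$, then on $X=0$ the function $F_n$ runs around an ellipse that encloses the origin. For large fixed $X$ it does not wind around the origin. By (3.1), this contradicts Lemma 1.

If $\beta_n=0$, then $F_n$ vanishes at the points $X=0$, $\cos T=-(-1)^n\kappa^{-1}\cos\alpha_n$. There $\partial_XF_n$ is nonzero and imaginary, while $\partial_TF_n$ is nonzero and real. These zeros are nondegenerate, so they persist under the perturbation (3.1). This is again a contradiction.

*Step 3: $\cos\alpha_{-1}$, $\cos\alpha_0$ and $\cos\alpha_1$ have the same sign.* Suppose that two consecutive signs differ. The change $(\alpha,T)\to(\alpha+\pi,T+\pi)$ only reverses the signs of all the $F_n$. Using it, and shifting the index if necessary, we may assume $\cos\alpha_0>0>\cos\alpha_1$. Adding the two inequalities (3.4) gives

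$$
2\sin\omega\,\sin(\alpha+\omega)=\cos\alpha_0-\cos\alpha_1\ge\kappa(\cosh\beta_0+\cosh\beta_1)=2\sin\omega\,\cosh(\beta+s).
$$

This forces $\alpha=\pi/2-\omega$ modulo $2\pi$ and $\beta=-s$. For real $X,T$ we then have

$$
F_0=\sin\omega\,(\cosh X+\cos T)+i(\cos\omega\sinh X-\kappa\sinh s\sin T),\qquad F_1=-\bar F_0 .
$$

It remains to exclude this limiting case. Let $(x_*,t_*)$ be the point $X=0$, $T=\pi$. There

$$
F_0=F_1=0,\qquad F_{-1}=4\sin\omega\,(\cosh^2s-\sin^2\omega)\ne0 .
$$

The $F_n$ satisfy the first equation of (2.5), so $F_{0,x}=0$ at this point. The differential $dF_0=i(\cos\omega\,dX+\kappa\sinh s\,dT)$ is nonzero because $k_j\ne i$. Thus $F_{0,t}$ is nonzero and imaginary. Also $F_{0,xx}=\sin\omega\,(X_x^2+T_x^2)>0$. Near this point, the complex zero sets of $F_0$ and $F_1$ are therefore graphs

$$
t=t_*\pm\tfrac{ib}{2}(x-x_*)^2+O(|x-x_*|^3),\qquad b\in\mathbb R\setminus\{0\},
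$$

with the upper sign for $F_0$.

Translate by a large number of periods in $T$ along $\Gamma$. By (3.1), the zero sets of $\tau_0$ and $\tau_1$ are graphs $t=f_0(x)$ and $t=f_1(x)$ that converge uniformly to these two on a complex disc about $x_*$. So $f_0'$ has a zero $x_0$, and $x_0\to x_*$.

At $(x_0,f_0(x_0))$ we have $\tau_0=\tau_{0,x}=0$ and $\tau_{-1}\ne0$. Equation (2.5) with $n=0$ gives $\tau_1=0$, and with $n=1$ it gives $\tau_{1,x}=0$. Thus $f_0-f_1$ has a double zero at $x_0$. At the real point $x=\mathrm{Re}\,x_0$ it follows that

$$
b\,\mathrm{Im}(f_0-f_1)=-(b^2+o(1))(\mathrm{Im}\,x_0)^2\le0 .
$$

At $x=x_*+\delta$, with $\delta>0$ small and fixed, we have instead $b\,\mathrm{Im}f_0>0>b\,\mathrm{Im}f_1$. Hence $\mathrm{Im}f_0$ or $\mathrm{Im}f_1$ vanishes at some real point between them. This gives a real zero of $\tau_0\tau_1$, a contradiction.

*Step 4: the threshold and the sign of $v$.* We may now assume that all three cosines are positive and that $|\alpha_0|<\pi/2$. Since $0<2\omega\le\pi$, also $|\alpha_{\pm1}|<\pi/2$. Adding (3.4) for $n=\pm1$ gives

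$$
\cos\alpha_0\cos2\omega\ge\kappa\cosh\beta\cosh2s,
$$

so $\cos2\omega\ge\kappa\cosh2s$. The identity

$$
\cos2\omega-\kappa\cosh2s=(1-2\nu)(1+\kappa) \tag{3.5}
$$

then yields $\nu\le\frac12$. This proves (i).

On a cross-section $T\in\pi/2+\pi\mathbb Z$ we have $\mathrm{Re}\,F_n=\cosh X\cos\alpha_n>0$. As $X$ runs over $\mathbb R$, the argument of $F_n$ goes from $-\alpha_n$ to $\alpha_n$. The argument of $-F_1F_{-1}/F_0^2$, which is the limit of $v^2$, therefore changes by

$$
2(\alpha_1+\alpha_{-1}-2\alpha_0)=0. \tag{3.6}
$$

*Step 5: proof of (ii) and (iii).* Fix a large $K$. Outside a large disc, a point either has $|\ln|z_l||\ge K$ for all $l$, or lies in a half-strip about one ray. In the first case the same term dominates $\tau_{-1}$, $\tau_0$ and $\tau_1$. The point is then regular, and $v^2$ is close to $-1$.

In the second case, if (3.4) is strict, then

$$
|\mathrm{Re}\,F_n|\ge|\cos\alpha_n|-\kappa\cosh\beta_n>0,
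$$

and the point is regular by (3.1). The last assertion of (ii) follows from (3.5) and the inequalities in Steps 3 and 4, which become strict.

For (iii), suppose that the solution is regular in $t\ge t_0$. Steps 1–4 apply to all rays in this half-plane. In each sector between the half-strips, the continuous function $v$ is close to one of the values $\pm i$. By (3.6), this value is the same in adjacent sectors. Hence $v(+\infty,t_0)=v(-\infty,t_0)$, contrary to (1.2). The half-plane $t\le t_0$ is treated in the same way. ∎

In particular, under the hypothesis of the theorem every solution with odd $N$ has infinitely many singular points. So does every solution with an imaginary pole, since then $|\mathrm{Im}\,\lambda_j|>1$.

For $N=2$ the criterion is exact on the whole plane, because $F_n$ has a zero when equality holds in (3.4). The solution is regular everywhere if and only if $\lambda_2=\bar\lambda_1$ and (3.4) is strict. Taking $s=0$ and $\alpha=\beta=0$, we obtain Akhmediev breathers that are regular exactly for $\omega<\pi/6$.

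## 4 Regular breathers and freak waves

Let $N=2m$, and for $j=1,\dots,m$ take

$$
\nu_j=\mathrm{Im}\,\lambda_j>0,\qquad k_{j+m}=-1/\bar k_j,\qquad c_{j+m}=\bar c_j. \tag{4.1}
$$

Then $\tau_{-n}=\bar\tau_n$, so the solution is of NLS type. No condition on the velocities is needed for Theorem 2. We first put the solution in Darboux form.

Let $e(k)=(1,-1/k)^T$. At a point where $\tau_0\neq0$, define

$$
J(k)=e(k)+\sum_{j=1}^N\frac{g_jY_j}{k-k_j},\qquad \Pi(k)=k^{-m}\prod_{j=1}^N(k-k_j).
$$

By (2.3), $J(-1/k_j)=k_jY_j$, and the second component of $J$ is $-q/k+O(k^{-2})$ at infinity. Every Laurent polynomial in $k$ can be written uniquely as $a(\lambda)-b(\lambda)/k$, with polynomials $a,b$. Comparing the extreme powers of $k$, we find

$$
\Pi J=2^m\,\mathrm{diag}(1,\mu)\,W(\lambda)e(k),\qquad W=\lambda^mI+W_1\lambda^{m-1}+\cdots,\qquad q=\mu\big(1-2(W_1)_{21}\big),
$$

where $\mu=\prod_{j\le m}k_j/\bar k_j$ has modulus one. The residue of $J$ at $k_j$ equals $g_jk_j^{-1}J(-1/k_j)$. This means that $W(\lambda_j)\chi_j=0$, where

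$$
\chi_j=e(k_j)-\gamma_je(-1/k_j),\qquad \gamma_j=(-1)^m\frac{z_j}{k_j}\prod_{l\ne j}\frac{k_j-k_l}{1+k_jk_l}. \tag{4.2}
$$

From (4.1) we get $\gamma_{j+m}=-\bar k_j^2\bar\gamma_j$, which gives $\chi_{j+m}\perp\chi_j$.

Define successively

$$
B_j(\lambda)=\lambda-\bar\lambda_j-2i\nu_jP_j,\qquad j=1,\dots,m,
$$

where $P_j$ is the orthogonal projector onto $B_{j-1}(\lambda_j)\cdots B_1(\lambda_j)\chi_j$. Since $B_l(\lambda)^*B_l(\bar\lambda)$ is scalar, the product $B=B_m\cdots B_1$ satisfies the same $2m$ conditions as $W$. Its determinant has simple zeros at the $\lambda_j$ and no others. So $WB^{-1}$ is entire and tends to $I$, that is, $W=B$. Thus

$$
Q:=q/\mu=1+4i\sum_{j=1}^m\nu_j(P_j)_{21}. \tag{4.3}
$$

In particular $v^2$ is bounded, and $\tau_0$ has no zeros by (2.6).

**Theorem 2.** *The solution with data (4.1) satisfies $\big||v|-1\big|\le2\sum_{j\le m}\nu_j$. It is regular on $\mathbb R^2$ for all choices of the $c_j$ if and only if $\sum_{j\le m}\nu_j<\frac12$.*

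*Proof.* The bound and the sufficiency follow from $|(P_j)_{21}|\le\frac12$.

If $\sum\nu_j\ge\frac12$, choose $y>0$ with $y+1/y=4\sum\nu_j$. The vector $(1,iy)^T$ is not parallel to $e(k_j)$ or $e(-1/k_j)$, since otherwise $\nu_j=2\sum_l\nu_l$. So we can choose the $c_j$ to make every $\chi_j(0,0)$, $j\le m$, parallel to it. Then all $P_j(0,0)$ are equal, and

$$
Q(0,0)=1-\frac{4y}{1+y^2}\sum_j\nu_j=0. \qquad ∎
$$

The solutions with $\sum\nu_j<\frac12$ have $|v|<2$. To go higher without creating zeros, we focus many weak and fast breathers at one point. The mechanism is dispersive focusing, which was studied for rogue waves in [15]. The difficulty here is to exclude zeros on the whole plane.

We use the values $\gamma_j(0,0)$, $j\le m$, as parameters in place of the $c_j$. Adding further pairs then leaves the earlier projectors in (4.3) unchanged.

**Lemma 2.** *Let $Q$ be given by (4.3), and let $a>0$, $\delta>0$ and $|\sigma|=1$. For all large $M$, one can add $M$ pairs with $\nu_j=a/(2M)$, whose velocities are finite and distinct from each other and from the earlier ones, so that the new function $Q'$ satisfies $|Q'-Q-a\sigma f|\le\delta$ on $\mathbb R^2$. Here*

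$$
f(0,0)=1,\qquad |f|\le1,\qquad |f(x,t)|\le\delta\quad\text{for}\quad|x|+|t|\ge\delta .
$$

*Proof.* Put $\nu=a/(2M)$ and $\Lambda=M^7$. Let $\xi_1,\dots,\xi_M$ be independent and uniformly distributed in $[\Lambda,2\Lambda]$. With probability at least $1-1/M$, their mutual distances are at least $M^4$. We assume this in the deterministic estimates below.

Take the new eigenvalues $\lambda_j=\xi_j+i\nu$, with $|k_j|>1$. Write $\theta_j=\theta(k_j)$ and set $k_j\gamma_j=i\sigma e^{-2i\theta_j}$. Then

$$
\chi_j=(I+O(\Lambda^{-1}))\,(1,-k_j\gamma_j)^T .
$$

The product of the matrices $B_l(\lambda_j)/(\lambda_j-\bar\lambda_l)$ over all preceding $l$ is $I+O(M^{-4})$. These estimates are uniform in $(x,t)$. Hence (4.3) gives

$$
Q'=Q+a\sigma f+O(M^{-4}),\qquad f=\frac1M\sum_{j=1}^M\frac{e^{-2i\,\mathrm{Re}\,\theta_j}}{\cosh(2\,\mathrm{Im}\,\theta_j)} .
$$

Clearly $|f|\le1=f(0,0)$. Moreover,

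$$
\mathrm{Im}\,\theta_j=\mathrm{Im}\,\zeta_j\,(x-V_jt),\qquad \mathrm{Im}\,\zeta_j\ge\nu/2,\qquad V_j=-2\xi_j+O(\Lambda^{-1}).
$$

If $|t|\ge M^{-2}$, the centres $V_jt$ are at least $M^2$ apart, and so $|f|\le M^{-1}+2e^{-aM/4}$. If $|t|\le M^{-2}$ and $|x|\ge M^6$, all terms are exponentially small.

There remains the region $|t|\le M^{-2}$, $\delta/2\le|x|\le M^6$. Here $\theta_j=\lambda_jx+\lambda_j^2t+O(M^{-1})$, and therefore

$$
f=\frac1M\sum_jG(\xi_j)+O(M^{-1}),\qquad G(\xi)=\frac{e^{-2i(\xi x+\xi^2t)}}{\cosh\big(2\nu(x+2\xi t)\big)} .
$$

As a function of $\xi$, the amplitude of $G$ is at most $1$ and has total variation at most $2$. If $8\Lambda|t|\le|x|$, the derivative of the phase is monotone and has modulus at least $\delta/2$. Otherwise its second derivative has modulus at least $\delta/(4\Lambda)$. In both cases van der Corput's lemma [16, Chapter VIII] shows that the expectation of $G$ is $O((\delta\Lambda)^{-1/2})$.

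By Hoeffding's inequality [17], at a fixed point the average of the $G(\xi_j)$ differs from this expectation by more than $\delta/4$ with probability at most $4e^{-c\delta^2M}$, where $c>0$ is absolute. The function $G$ is Lipschitz in $(x,t)$ with constant $O(\Lambda^2)$. It is therefore enough to control a grid whose size is polynomial in $M$. With probability tending to one, all the required estimates hold together. ∎

**Theorem 3.** *For every $H>0$ and $\epsilon>0$ there is an $N$-solitonic solution of (1.1) that is regular on $\mathbb R^2$, has $u\to0$ and $v\to i$ as $|x|\to\infty$, and satisfies*

$$
\inf_{\mathbb R^2}|v|>0,\qquad |v(0,0)|\ge H,\qquad \limsup_{|t|\to\infty}\ \sup_x\big||v(x,t)|-1\big|\le\epsilon .
$$

*Proof.* Start from $Q=1$. Suppose that we have reached a function $Q$ with $p=|Q(0,0)|\ge1$ and $d=\inf|Q|>0$. Apply Lemma 2 with $a=p/2$ and $\sigma=Q(0,0)/p$. Choose $\delta<p/4$ so small that $(a+1)\delta<d$ and that $|Q|\ge3p/4$ for $|x|+|t|\le\delta$.

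Then $|Q'|\ge p/4-\delta>0$ in that neighbourhood, and $|Q'|\ge d-(a+1)\delta>0$ outside it. Also $|Q'(0,0)|\ge5p/4$. After finitely many steps the height exceeds $H$, and we take $v=i|Q|$.

At each step we choose $M$ so large that $\nu_j<\min(\epsilon,1)/2$. Different pairs have different velocities, and $\alpha=\beta=0$ on every ray. By Step 5 of the proof of Theorem 1, for large $|t|$ the function $v^2$ is uniformly close to $-1$ or to a single breather of NLS type. Theorem 2 for one pair gives the last estimate. ∎

## 5 Rational solutions and Kuznetsov-Ma solutions

The rational solutions correspond to poles at the branch points $k=\pm i$, and in a multiple Kuznetsov-Ma solution all poles share the velocity zero. Theorem 1 does not apply to these families. For solutions of NLS type we treat them by an identity that does not use integrability.

Let $q=Re^{i\phi}$ be a nonvanishing solution of

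$$
iq_t+\tfrac12q_{xx}+(|q|^2-1)q=0, \tag{5.1}
$$

and put $h=R^2-1=-(v^2+1)$ and $w=\phi_x=-2iu$. Then

$$
h_t+(R^2w)_x=0,\qquad \phi_t+\tfrac12w^2=h+\frac{R_{xx}}{2R}. \tag{5.2}
$$

Direct differentiation gives

$$
(hw)_t+\Theta_x=0,\qquad \Theta=\big(R^2-\tfrac12\big)w^2-\tfrac12h^2+\tfrac12R_x^2-\frac{hR_{xx}}{2R},
$$

and

$$
(h\phi)_t+(R^2w\phi)_x=R^2w^2-\tfrac12hw^2+h^2+\frac{hR_{xx}}{2R}.
$$

Multiply the first relation by $x$ and add it to the second. The terms with $R_{xx}$ on the right cancel, and we obtain

$$
\partial_t\big[h(\phi+xw)\big]+\partial_x\big[R^2w\phi+x\Theta\big]=\tfrac12\big(R_x^2+3R^2w^2+h^2\big). \tag{5.3}
$$

This is a dynamic form of the Derrick-Pohozaev scaling argument, for the scaling $(R,\phi)\mapsto(R(x/L),L^{-1}\phi(x/L))$. All terms on the right have the same sign because the equation is focusing. The identity remains true if a constant is subtracted from $\phi$.

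**Theorem 4.** *(i) Let $q$ be a nonconstant smooth solution of (5.1) on $\mathbb R^2$. Assume that $|q|\to1$ as $x^2+t^2\to\infty$, and that $q_x$, $q_t$ and $|q|^2-1$ belong to $L^2(\mathbb R^2)$. Then $q$ has a zero. This applies to the rational rogue waves of [4], for every order and all parameters.*

*(ii) Take data (4.1) with $m\ge1$ and $k_j=iy_j$, $y_j>1$. Then there is $L>0$ such that $q$ has a zero in every strip $t_0\le t\le t_0+L$.*

*In both cases the corresponding solution of the TD equation is singular.*

*Proof.* (i) Suppose that $q$ has no zero. Then $R$ is bounded above and below, $\phi$ is globally defined, and $h,R_x,\nabla\phi\in L^2$. By (5.2),

$$
\frac{hR_{xx}}{2R}=h\big(\phi_t+\tfrac12w^2-h\big),
$$

so $\Theta\in L^1$.

Let $\mathcal A_L$ be the annulus $L^2<x^2+t^2<4L^2$, and let $\phi_L$ be the mean of $\phi$ over it. Use (5.3) with $\phi-\phi_L$, and multiply by a nonnegative cutoff that equals $1$ inside the annulus and $0$ outside it, with gradient $O(1/L)$. Integration by parts gives

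$$
\iint_{x^2+t^2<L^2}\big(R_x^2+3R^2w^2+h^2\big)\le C\iint_{\mathcal A_L}\Big[(|h|+|w|)\frac{|\phi-\phi_L|}{L}+|hw|+|\Theta|\Big].
$$

By Poincaré's inequality, $\|\phi-\phi_L\|_{L^2(\mathcal A_L)}\le CL\|\nabla\phi\|_{L^2(\mathcal A_L)}$. So the right side tends to zero as $L\to\infty$. Hence $h=w=0$, and $q$ is constant by (5.2). This is a contradiction.

After a rescaling of time, a rogue wave of order $n$ is a quotient of two polynomials. Its denominator has no real zero, and both polynomials have the same leading term, a positive multiple of $(x^2+t^2)^{n(n+1)/2}$ [4, Theorem 1 and section 3.5]. Thus $q\to1$, and $q_x$, $q_t$, $q_{xx}$ are $O((x^2+t^2)^{-1})$. By (5.1), the same bound holds for $|q|^2-1$. The hypotheses are therefore satisfied.

(ii) Here $z_j=c_je^{a_jx+i\Omega_jt}$, with $a_j>0$ and $\Omega_j$ real. By section 4, $\tau_0\ne0$ for all values of the phases of the $c_j$, and these phases range over a compact torus. So $q$ and its $x$-derivatives are bounded uniformly in $t$. They converge exponentially as $x\to\pm\infty$, also uniformly in $t$, and $|q|\to1$.

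Since

$$
\int h\,dx=\big[\partial_x\ln\tau_0\big]_{-\infty}^{\infty}=\sum_ja_j>0,
$$

this uniform localization gives $\int h^2dx\ge c>0$ for all $t$.

Consider a time interval on which $q$ has no zero, and normalize $\phi(-\infty,t)=0$. The function $\mathrm{Re}\,\tau_1(\cdot,t)$ is a nonzero combination of at most $2^N$ real exponentials. By Rolle's theorem it has fewer than $2^N$ zeros. Since $\tau_0>0$, it follows that $|\phi|\le2^N\pi$. Therefore

$$
Z(t)=\int h(\phi+xw)\,dx=-\int xh_x\phi\,dx
$$

satisfies $|Z|\le C$, with $C$ independent of the interval. By (5.3), $Z'\ge c/2$. So the length of the interval is at most $4C/c$. ∎

## 6 Conclusion

We have examined where the reflectionless solutions of the TD equation are regular. When no three poles share a velocity, regularity at large distances requires conjugate pairs with $|\mathrm{Im}\,\lambda|\le\rho/2$, and the boundary condition (1.2) always leads to a singularity. With equal boundary values there are regular breathers and regular freak waves of arbitrary height. These freak waves come from the focusing of many weak breathers. The rational and Kuznetsov-Ma solutions of NLS type are always singular.

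Three cases are not settled here: Theorem 1 for three or more poles with a common velocity, Theorem 4 for solutions that are not of NLS type, and the existence of a globally regular solution of (1.2) with nonzero reflection coefficient.
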